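\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\title[Counting square-tiled surfaces by shearing]{A short proof of the effective count of square-tiled surfaces with prescribed foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arana-Herrera's power saving estimate for the number of square-tiled surfaces with vertical and horizontal multi-curves of given topological types in a component of a stratum. The proof applies exponential mixing directly to an average of integer shears. It needs neither train tracks nor equidistribution of horospheres, and its error term is uniform in the two multi-curves.
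\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirzakhani \cite{Mir08} determined the growth of the number of simple closed geodesics of a fixed topological type on a hyperbolic surface. The analogous problem for square-tiled surfaces, in which one fixes the types of the vertical and horizontal foliations, was solved by Delecroix, Goujard, Zograf, and Zorich \cite{DGZZ16,DGZZ20,DGZZ21} and, in a different way, by Arana-Herrera \cite{Ara20}. These arguments give no rate of convergence.

Arana-Herrera \cite{Ara22} later obtained a power saving error term in every component of every stratum. His proof converts the problem, through the Hubbard--Masur theorem, into a count of multi-curves carried by specially built train tracks. It then requires an extension to strata of the effective curve counting theory of Eskin, Mirzakhani, and Mohammadi \cite{EMM22}. That theory rests on bisector counts, which rest on effective equidistribution of horospheres, which in turn rests on exponential mixing of the Teichm\"uller flow.

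In this paper we deduce the estimate directly from exponential mixing. Beyond period coordinates, we quote only two further results, both classical: the basic properties of Delaunay triangulations, and a bound for the number of grid cubes that meet a real algebraic hypersurface.

\subsection*{Main result.}
Let $\Q$ be a connected component of a stratum of quadratic differentials, which may be squares of Abelian differentials. Its points are isomorphism classes of half-translation surfaces with a finite non-empty set $\Sigma$ of singularities: zeros, poles, and marked points, labeled or not. (On an unmarked torus we mark a point, which does not change the count.) Let $S$ be the underlying topological surface, punctured at $\Sigma$.

A surface in $\Q$ is \emph{square-tiled} if it is glued from axis-parallel unit squares by translations and half-turns, with $\Sigma$ among the corners. The vertical midlines of the squares join up to form its \emph{vertical core multi-curve}, and the horizontal midlines form its \emph{horizontal core multi-curve}. We call the classes of these integrally weighted multi-curves up to homeomorphism the \emph{vertical type} and the \emph{horizontal type} of the surface. Write $sq(\gamma_1,\gamma_2,\Q,L)$ for the number of square-tiled surfaces in $\Q$ with vertical type $\gamma_1$, horizontal type $\gamma_2$, and at most $L$ squares. We say $\gamma$ \emph{occurs} in $\Q$ if the horizontal foliation of some differential in $\Q$ has the topological type of $\gamma$.

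\begin{theorem}\label{theo:main}
Let $h$ be the complex dimension of $\Q$. There exist $\kappa=\kappa(\Q)>0$ and constants $v(\gamma,\Q)\geq 0$ such that, for all integral simple closed multi-curves $\gamma_1,\gamma_2$ on $S$ and all $L\geq 0$,
\[
sq(\gamma_1,\gamma_2,\Q,L)=v(\gamma_1,\Q)\cdot v(\gamma_2,\Q)\cdot L^h+O_{\Q}\left(L^{h-\kappa}\right).
\]
The constant $v(\gamma,\Q)$ is positive if and only if $\gamma$ occurs in $\Q$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{Ara22}, with an implied constant that no longer depends on $\gamma_1$ and $\gamma_2$. The positivity asserted there tacitly assumes that both multi-curves occur in $\Q$. Otherwise the count is identically zero, as happens for a separating curve in a stratum of squares of Abelian differentials.
\end{remark}

\subsection*{Main ideas of the proof.}
There are three steps.
\begin{enumerate}
\item If only the horizontal type is prescribed, the problem is to count lattice points in polytopes.
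\item The surfaces of a given horizontal type form a subset of the set of all square-tiled surfaces that is invariant under the integer horizontal shear. A test function can therefore be replaced by its average over many shears, which is almost constant by mixing. So each type has nearly the same density in most small cubes of period coordinates.
\item In such a cube the vertical type depends only on the real coordinates and the horizontal type only on the imaginary ones. The two densities therefore multiply.
\end{enumerate}

This plan is due to Delecroix, Goujard, Zograf, and Zorich \cite{DGZZ16,DGZZ20}, who carry out the second step qualitatively, with weak limits and Moore's ergodicity theorem, on the model of \cite{Mir08}. Our contribution is to make their plan effective. We replace weak limits by the inequality \eqref{eq:key}, a device known in homogeneous dynamics; see Venkatesh \cite{Ven10} and especially Aka and Einsiedler \cite{AE16}. The non-compactness of $\Q$ is handled by a direct count using the action of $\SL(2,\Z)$; see Proposition \ref{prop:thin}.

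\subsection*{Outline of the paper.}
The lattice point estimates, which involve no dynamics, are in \S2. In \S3 we combine them with mixing to prove Theorem \ref{theo:main}.

\section{Lattice points in connected components of strata}

\subsection*{Outline.}
We first read the two types from period coordinates. We then count surfaces with one prescribed type, and surfaces with a short saddle connection. Finally we fill most of $\Q$ with small cubes. From now on $X\preceq Y$ means $X=O(Y)$, and implied constants depend only on $\Q$ unless indicated otherwise. Note that $h\geq 2$, since $\mathrm{GL}^+(2,\R)$ acts on $\Q$ with discrete stabilizers.

\subsection*{Charts.}
Triangulate a surface in $\Q$ by saddle connections and lay the triangles in the plane. The \emph{pattern} $T$ of the triangulation records which sides are glued, whether by a translation or a half-turn, and any labels of the vertices. There are finitely many patterns. The side vectors satisfy integral linear equations: they add up to zero around each triangle, and glued sides agree up to a prescribed sign. A basis of the lattice of integer solutions identifies the complex solutions with $\C^h$. These are period coordinates, and each side vector is an integral linear form $e(z)$ in $z\in\C^h$.

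Let $U_T\subseteq\C^h$ be the open set where all triangles have positive signed area and glue up to a surface in $\Q$. We call the resulting map $\Phi_T\colon U_T\to\Q$ a \emph{chart}. The surface $\Phi_T(z)$ is square-tiled if and only if $z\in\Z[i]^h$: the tiling is obtained by placing the vertices of each triangle in $\Z[i]$ and drawing the unit grid.

\begin{proposition}\label{prop:product}
For $x,y\in\Z^h$ with $x+iy\in U_T$, the vertical type of $\Phi_T(x+iy)$ depends only on $T$ and $x$, and the horizontal type only on $T$ and $y$.
\end{proposition}

\begin{proof}
In each triangle the vertical core multi-curve consists of the vertical segments with abscissa in $\frac12+\Z$. These meet the side $e$ in $|e(x)|$ points. A system of disjoint arcs in a triangle, each joining two different sides, is determined up to isotopy by its number of endpoints on each side. The horizontal case is symmetric.
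\end{proof}

Normalize the Masur--Veech measure so that every chart preserves measure on the open sets where it is injective. Let $\mu$ be its restriction to $\Q_{\leq1}:=\{\Area\leq1\}$ and let $V<\infty$ be the mass of $\mu$. Write $sq$ for the surface $q$ with all lengths multiplied by $s>0$. There is an $\SL(2,\R)$-invariant probability measure $\mu_1$ on the unit area locus such that
\[
\mu(f)=V\int_0^1\int f(\sqrt{s}\,q)\,d\mu_1(q)\,d(s^h).
\]
For $R\geq1$, let $\lambda_R$ be the measure that gives mass $R^{-2h}$ to $R^{-1}q$ for each square-tiled $q\in\Q$ of area at most $R^2$.

\subsection*{Cylinder diagrams.}
We recall the coordinates used by Zorich \cite{Zor02}. A horizontally periodic surface is cut by its horizontal saddle connections into some number $k$ of cylinders. These are glued according to one of finitely many combinatorial \emph{diagrams}. Given the diagram, the surface is described by the following parameters:
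\begin{itemize}
\item the vector $\ell$ of lengths of the horizontal saddle connections, which is any positive vector in the rational subspace $W$ on which the two boundaries of the $i$-th cylinder have a common length $w_i=w_i(\ell)$ for all $i$;
\item the heights $a_i>0$ of the cylinders;
\item the twists $t_i\in[0,w_i)$, measured between two chosen corners, one on each boundary of the $i$-th cylinder.
\end{itemize}
The horizontal saddle connections, together with one saddle connection across each cylinder, give period coordinates, so $\dim W+k=h$. The parameters form a connected set, so they all describe surfaces in the same component. The area is $\sum a_iw_i$. The surface is square-tiled exactly when $\ell$, $a$, and $t$ are integral, and then its horizontal core multi-curve consists of the cores of the cylinders with weights $a_i$.

\begin{proposition}\label{prop:one}
For all $L>0$, the number of square-tiled surfaces in $\Q$ of horizontal type $\gamma$ and area at most $L$ is $c(\gamma)L^h+O(L^{h-1})$. Here $0\leq c(\gamma)\preceq1$, and $c(\gamma)>0$ if and only if $\gamma$ occurs in $\Q$.
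\end{proposition}

\begin{proof}
The diagram and the heights determine the horizontal type. Different cylinders have non-isotopic cores in $S$, so the heights must be the weights of $\gamma$ in some order. Thus $\gamma$ arises from $O(1)$ isomorphism classes of diagrams with heights, and from at least one exactly when $\gamma$ occurs in $\Q$. Fix one such class.

The parameters $(\ell,t)$ fill an $h$-dimensional cone $K\subseteq W\times\R^k$. Two of them describe the same surface exactly when they differ by one of the $O(1)$ symmetries of the diagram with heights. A symmetry acts piecewise linearly: it permutes the lengths, and it permutes the twists up to adding signed sums of lengths and reducing modulo the $w_i$. Hence the points of $K$ that are lexicographically least in their orbits form a disjoint union of $O(1)$ convex cones. This union has positive volume, because its images under the symmetries cover $K$.

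The condition $\sum a_iw_i\leq1$ cuts out of each of these cones a convex set $P$ whose coordinates lie in $[0,1]$. For $L\geq1$ the dilate $LP$ contains $\mathrm{vol}(P)L^h+O(L^{h-1})$ integer points, where the integer lattice of $W\times\R^k$ has covolume one. Adding these counts proves the claim for $L\geq1$. For $L<1$ it is trivial.
\end{proof}

\subsection*{Short saddle connections.}
The same coordinates control the thin part of $\Q$. For $\mu$ the next bound goes back to Masur and Smillie \cite{MS91}.

\begin{proposition}\label{prop:thin}
For all $\epsilon>0$ and $R\geq1$, the set of surfaces with a saddle connection shorter than $\epsilon$ has measure $O(\epsilon^2)$ for both $\lambda_R$ and $\mu$.
\end{proposition}

\begin{proof}
Put $L=R^2$. We first count square-tiled surfaces of area at most $L$ that have a horizontal saddle connection of a given length. Fix the diagram and the saddle connection. Then $\ell$ lies in an affine hyperplane of $W$ and has entries at most $L$, which leaves $O(L^{h-k-1})$ choices. Given $\ell$, each pair $(t_i,a_i)$ takes at most $w_i\cdot(L/w_i)=L$ values. The count is therefore $O(L^{h-1})$.

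The group $\SL(2,\Z)$ permutes the square-tiled surfaces in $\Q$ of each area, and it can make any integer vector horizontal. So the same bound holds for surfaces with a saddle connection of any given holonomy. Summing over the $O(\epsilon^2L)$ non-zero integer vectors shorter than $\epsilon R$ proves the claim for $\lambda_R$. In charts the measures $\lambda_R$ are Riemann sums for $\mu$, so $\mu(U)\leq\liminf_{R\to\infty}\lambda_R(U)$ for every open set $U$. This proves the claim for $\mu$.
\end{proof}

\subsection*{Lipschitz functions.}
We use the Finsler metric of Avila, Gou\"ezel, and Yoccoz \cite{AGY06}, modified so that it also controls the area. For a tangent vector $\dot z$ at $q$ set
\[
\|\dot z\|_q:=\sup_H\frac{|dH(\dot z)|}{|H(q)|},
\]
where $H$ runs over the area function and the holonomies of all saddle connections of $q$. Give $\Q$ the associated path metric. For $f\colon\Q\to\R$, let $\|f\|$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$.

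The following facts are immediate from the definition. The function $\log\Area$ is $1$-Lipschitz. The paths $s\mapsto e^{s/2}q$ and $\theta\mapsto r_\theta q$, where $r_\theta$ is the rotation by $\theta$, have unit speed. A matrix $g\in\SL(2,\R)$ stretches tangent vectors by at most $\|g\|\,\|g^{-1}\|=\|g\|^2$, so
\begin{equation}\label{eq:lip}
\|f\circ g\|\leq\|g\|^2\,\|f\|.
\end{equation}

\subsection*{Cubes.}
A \emph{$\delta$-cube} is the image of a grid cube $\delta\,(n+[0,1)^{2h})\subseteq\R^{2h}=\C^h$, with $n\in\Z^{2h}$, under a chart that is defined and injective near its closure. If $\delta R$ is an integer, every $\delta$-cube $B\subseteq\Q_{\leq1}$ satisfies $\lambda_R(B)=\mu(B)=\delta^{2h}$. To produce many disjoint cubes we use two classical facts.

The first concerns Delaunay triangulations \cite{MS91}, \cite[\S2]{BS07}. Suppose an edge $e$ borders triangles $\Delta,\Delta'$ and faces the angles $\alpha,\alpha'$ in them. Set
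\[
I_e:=\Area(\Delta)\,\Area(\Delta')\,(\cot\alpha+\cot\alpha').
\]
Every surface in $\Q$ has a triangulation with all $I_e\geq0$, called Delaunay. Each of its triangles is inscribed in a locally isometrically immersed open disk that misses $\Sigma$. If all $I_e>0$, the surface has no other Delaunay triangulation. Observe that in a chart $I_e$ is a real polynomial. It is not the zero polynomial, because a strong stretch perpendicular to $e$ makes $\alpha$ and $\alpha'$ acute.

The second fact \cite{Won93} concerns the zero set $Z$ of a non-zero polynomial of degree at most $D$ on $\R^d$. The closed grid cubes of side $\delta$ that meet $Z$ inside a ball of radius $M\geq\delta$ have total volume
\begin{equation}\label{eq:tube}
O_{d,D}\left(\delta M^{d-1}\right).
\end{equation}

\begin{proposition}\label{prop:cubes}
Put $\sigma:=2/(5h)$. Let $0<\delta\leq1$ and suppose $\delta R$ is an integer. There is a finite family of disjoint $\delta$-cubes in $\Q_{\leq1}$ such that:
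\begin{enumerate}
\item the complement of their union has measure $O(\delta^\sigma)$ for both $\lambda_R$ and $\mu$;
\item on each cube, $\delta^{1/2}|\dot z|\preceq\|\dot z\|_q\preceq\delta^{-1/2}|\dot z|$, where $|\cdot|$ is the Euclidean norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\epsilon:=\delta^{1/(5h)}$. Call $q\in\Q_{\leq1}$ \emph{thick} if it has no saddle connection shorter than $\epsilon$.

\emph{Shape of the triangles.} Following \cite{MS91}, we check that a Delaunay triangle of a thick surface has circumradius $\rho\leq2/\epsilon$. Suppose $\rho>2$. The unit disk concentric with the immersed disk has area $\pi>1$, so two of its points have the same image. They are related by a map $\zeta\mapsto\pm\zeta+b$ that preserves the immersion wherever both sides are defined. With the minus sign this map would fix their midpoint, contradicting local injectivity. So it is a translation with $0<|b|<2$. The chords parallel to $b$ of length greater than $2$ then map to closed geodesics, which sweep out a cylinder of height $2\sqrt{\rho^2-1}\geq\rho$. Its circumference is at least $\epsilon$, since maximal cylinders are bounded by saddle connections. Thus $\rho\epsilon\leq1$, and the claim follows.

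The area of a triangle is the product of its sides divided by $4\rho$. So the sides and triangles of a Delaunay triangulation of a thick surface satisfy
\begin{equation}\label{eq:ineq1}
|e(z)|^2\leq16\epsilon^{-2},\qquad\Area(\Delta)\geq\epsilon^4/8,\qquad\sum_\Delta\Area(\Delta)\leq1,\qquad I_e(z)\geq0.
\end{equation}

\emph{Choice of the cubes.} Call two patterns equivalent if they differ by renaming triangles and sides and turning some triangles by $180$ degrees. Keep one pattern $T$ from each class. Its self-equivalences act on $\C^h$ through a finite linear group $G_T$, which preserves $\Phi_T$ and the system \eqref{eq:ineq1}. Choose a real linear form $\xi$ on $\C^h$ with $\xi\circ g\neq\xi$ for all $g\in G_T\setminus\{1\}$. Every orbit contains a point with
\begin{equation}\label{eq:ineq2}
\xi(z)\geq\xi(gz)\quad\text{for all }g\in G_T\setminus\{1\},
\end{equation}
and at most one point where these inequalities are all strict. Let $D_T\subseteq U_T$ be the open set where all inequalities in \eqref{eq:ineq1} and \eqref{eq:ineq2} are strict. By uniqueness of the Delaunay triangulation, the maps $\Phi_T|_{D_T}$ are injective and have disjoint images. Our family consists of the images of all grid cubes whose closures lie in some $D_T$.

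\emph{Proof of (1).} The surfaces that are not thick have measure $O(\epsilon^2)=O(\delta^\sigma)$ by Proposition \ref{prop:thin}. A thick surface is $\Phi_T(z)$ for some $T$ and some $z$ satisfying \eqref{eq:ineq1} and \eqref{eq:ineq2}; in particular $|z|\preceq1/\epsilon$. If the closed grid cube of $z$ does not lie in $D_T$, then one of these inequalities is an equality somewhere on it. These equalities are $O(1)$ non-trivial polynomial equations of degree at most $4$. By \eqref{eq:tube}, the grid cubes in question have total volume $\preceq\delta\epsilon^{1-2h}\leq\epsilon^2$. Each of them accounts for at most its volume in either measure.

\emph{Proof of (2).} The edges are saddle connections, so
\[
|\dot z|\preceq\max_e|e(\dot z)|\leq4\epsilon^{-1}\|\dot z\|_q.
\]
Conversely, $\dot z$ deforms each triangle infinitesimally by the real linear map $A$ that sends its sides $e(z)$ to $e(\dot z)$. By \eqref{eq:ineq1} and Cramer's rule, $\|A\|\preceq\epsilon^{-5}|\dot z|$. The area of the triangle, and the holonomy of any segment in it, change at relative rate at most $2\|A\|$. Summing over the triangles, or over the segments into which they cut a saddle connection, gives $\|\dot z\|_q\preceq\epsilon^{-5}|\dot z|$. Finally, $\epsilon^{-1}\leq\epsilon^{-5}\leq\delta^{-1/2}$ because $h\geq2$.
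\end{proof}

\begin{corollary}\label{cor:riemann}
For all $R\geq1$ and all bounded Lipschitz functions $f$,
\[
|\lambda_R(f)-\mu(f)|\preceq R^{-\sigma}\|f\|.
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:cubes} with $\delta=1/R$. Each cube has the same mass for both measures, and its diameter is $O(R^{-1/2})$ by (2). The complement of the cubes is covered by (1).
\end{proof}

\section{Equidistribution and counting}

\subsection*{Outline.}
We state the mixing theorem, use it to show that the square-tiled surfaces of one given type equidistribute at a polynomial rate, and deduce Theorem \ref{theo:main}.

\subsection*{Mixing.}
The next theorem is the only deep result we use. It is due to Avila, Gou\"ezel, and Yoccoz for squares of Abelian differentials and to Avila and Resende for the other strata. In this form it follows, by work of Ratner \cite{Rat87}, from the spectral gap of $\SL(2,\R)$ on $L^2(\mu_1)$. For the spectral gap in a setting that allows marked points and labels, see \cite[\S2]{AG13}. Put $g_t:=\mathrm{diag}(e^t,e^{-t})$.

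\begin{theorem}[\cite{AGY06,AR12,AG13}]\label{theo:mix}
There exists $\beta=\beta(\Q)\in(0,1)$ with the following property. Let $f_1,f_2\in L^2(\mu_1)$ have mean zero and satisfy $\|f_j\|_2\leq1$ and $\|f_j\circ r_\theta-f_j\|_2\leq|\theta|$ for all $\theta$. Then, for all $t\geq0$,
\[
\left|\int f_1\cdot(f_2\circ g_t)\,d\mu_1\right|\preceq e^{-\beta t}.
\]
\end{theorem}

\subsection*{Averaging over shears.}
Put $p(\gamma):=c(\gamma)/V$ and $\eta:=\beta\sigma/6$.

\begin{proposition}\label{prop:equi}
Let $\nu_R$ be the part of $\lambda_R$ that comes from square-tiled surfaces of horizontal type $\gamma$. For all $R\geq1$ and all bounded Lipschitz functions $f$,
\[
|\nu_R(f)-p(\gamma)\,\mu(f)|\preceq R^{-\eta}\|f\|.
\]
The same holds for the vertical type.
\end{proposition}

\begin{proof}
The rotation $r_{\pi/2}$ exchanges the two types and preserves $\lambda_R$, $\mu$, and the metric, so we treat only the horizontal case. Assume $\|f\|\leq1$ and write
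\[
f=F\circ\Area+f_0,\qquad F(s):=\int f(\sqrt s\,q)\,d\mu_1(q).
\]
Then $|F|\leq1$ and $|F(s)-F(s')|\leq|\log s-\log s'|$. Hence $\|f_0\|\preceq1$. Moreover, $f_0$ has mean zero on each level set of the area.

By Proposition \ref{prop:one}, the difference $E(s):=\nu_R(\{\Area\leq s\})-c(\gamma)s^h$ is $O(s^{h-1}R^{-2})$ for $0<s\leq1$. Since $|F'(s)|\leq1/s$ and $h\geq2$, integration by parts gives
\[
\nu_R(F\circ\Area)-p(\gamma)\,\mu(f)=\int_0^1F\,dE=F(1)E(1)-\int_0^1F'E\,ds=O(R^{-2}).
\]

It remains to bound $\nu_R(f_0)$. For an integer $N\geq1$ put
\[
u:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad f_N:=\frac1N\sum_{n=0}^{N-1}f_0\circ u^n.
\]
By \eqref{eq:lip}, $\|f_N\|\preceq N^2$. For $n\geq1$ we can write $u^n=r_\theta g_tr_{\theta'}$ with $e^t=\|u^n\|\geq n$. The hypotheses of Theorem \ref{theo:mix} are invariant under rotations. Applying it on each level set of the area therefore gives $|\mu(f_0\cdot(f_0\circ u^n))|\preceq n^{-\beta}$. Expanding the square, we get $\mu(f_N^2)\preceq N^{-\beta}$.

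The shear $u$ permutes the square-tiled surfaces and preserves their areas and horizontal types, so it preserves $\nu_R$. We use in turn this invariance, the inequality $\nu_R\leq\lambda_R$, Corollary \ref{cor:riemann}, and the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:key}
\begin{split}
|\nu_R(f_0)|=|\nu_R(f_N)|\leq\lambda_R(|f_N|)&\leq\mu(|f_N|)+O(N^2R^{-\sigma})\\
&\preceq N^{-\beta/2}+N^2R^{-\sigma}.
\end{split}
\end{equation}
Taking $N=\lceil R^{\sigma/3}\rceil$ finishes the proof.
\end{proof}

\subsection*{Proof of the main result.}
It remains to multiply the two densities, one cube at a time.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Define $v(\gamma,\Q):=c(\gamma)/\sqrt V$. By Proposition \ref{prop:one}, this constant is $O(1)$ and is positive exactly when $\gamma$ occurs in $\Q$. The estimate is then trivial for $L<1$. For $L\geq1$ put
\[
R:=\sqrt L,\qquad\omega:=\frac{\eta}{2h+4},\qquad\delta:=\frac{\lfloor R^{1-\omega}\rfloor}{R}.
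\]
Then $\delta R$ is an integer and $\frac12R^{-\omega}\leq\delta\leq R^{-\omega}$. In particular, $R^{-1}\leq R^{-\eta}\preceq\delta^{2h+4}$.

Let $B$ be one of the $\delta$-cubes given by Proposition \ref{prop:cubes}. Let $\phi$ vanish outside $B$ and equal $\min\{1,\delta^{-2}\,\mathrm{dist}(z,\partial B)\}$ on $B$, where the distance is Euclidean. Part (2) of that proposition gives $\|\phi\|\preceq\delta^{-3}$. The function $\phi$ differs from the indicator function of $B$ only on a collar of width $\delta^2$. For both $\lambda_R$ and $\mu$, this collar has measure $\preceq(\delta^2+R^{-1})\delta^{2h-1}\preceq\delta^{2h+1}$. So for every vertical or horizontal type $\gamma$, Proposition \ref{prop:equi} gives
\[
\nu_R(B)=p(\gamma)\,\delta^{2h}+O\left(\delta^{2h+1}+R^{-\eta}\delta^{-3}\right)=\big(p(\gamma)+O(\delta)\big)\,\lambda_R(B).
\]
Thus a proportion $p(\gamma_1)+O(\delta)$ of the atoms of $\lambda_R$ in $B$ have vertical type $\gamma_1$, and a proportion $p(\gamma_2)+O(\delta)$ have horizontal type $\gamma_2$.

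These atoms have coordinates $(x+iy)/R$, where $x$ and $y$ range independently over two finite subsets of $\Z^h$. By Proposition \ref{prop:product}, the first condition involves only $x$ and the second only $y$. The proportion satisfying both is therefore the product $p(\gamma_1)p(\gamma_2)+O(\delta)$. We sum over the cubes and bound their complement by part (1) of Proposition \ref{prop:cubes}:
\begin{align*}
L^{-h}\,sq(\gamma_1,\gamma_2,\Q,L)&=p(\gamma_1)\,p(\gamma_2)\,V+O(\delta^\sigma)\\
&=v(\gamma_1,\Q)\,v(\gamma_2,\Q)+O\left(L^{-\sigma\omega/2}\right).
\end{align*}
This proves the theorem with $\kappa=\sigma\omega/2=\beta/(150\,h^2(h+2))$.
\end{proof}

\subsection*{Further remarks.}
By the proof of Proposition \ref{prop:one}, $c(\gamma)$ is the Lebesgue measure of the set of differentials in $\Q_{\leq1}$ whose horizontal foliation has type $\gamma$. So $v(\gamma,\Q)$ is the constant of \cite[\S3]{Ara22}, with the factor $V^{-1/2}$ fixing the normalization of that measure.

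One may prefer to define types after filling in the punctures at zeros or marked points. Filling them in preserves the total weight of a core multi-curve, so each such coarser type is a finite union of ours. Summing Theorem \ref{theo:main} over these unions gives the same product formula, with an implied constant that may depend on $\gamma_1$ and $\gamma_2$.

\end{document}
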